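\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

{\large \bfseries Counting non-crossing permutations on surfaces by partial fractions}

\medskip

\emph{Polygon diagrams extend non-crossing permutations from the disc to any compact oriented surface with boundary. Do, He and Mathews proved that their count is almost polynomial, that the count of pruned diagrams is an odd quasi-polynomial, and that the leading coefficients of the latter are intersection numbers on $\Mbar_{g,n}$. We give a short proof of all three statements. They are read off from one partial fraction expansion of the generating series, which is established by a single induction.}

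\bigskip
\hrule
\tableofcontents
\bigskip
\hrule
\setlength{\parskip}{6pt}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $S=S_{g,n}$ be a compact connected oriented surface of genus $g$ with boundary circles $\partial_1,\ldots,\partial_n$, where $n\geq 1$, and mark $\mu_i\geq 0$ points on $\partial_i$. A \emph{polygon} is a closed disc embedded in $S$ that meets $\partial S$ in a finite nonempty set. The points of this set are its \emph{vertices}, and they divide its boundary into \emph{edges}. A \emph{polygon diagram} is a family of disjoint polygons whose vertices are exactly the marked points. We write $P_{g,n}(\mu_1,\ldots,\mu_n)$ for the number of polygon diagrams, up to orientation preserving homeomorphisms of $S$ that fix $\partial S$ pointwise.

Reading each polygon as a cycle gives a permutation of the marked points. On the disc one obtains the non-crossing permutations, and on the annulus their analogues studied by Mingo--Nica \cite{MN}. The general count was introduced by Do, He and Mathews \cite{DHM}, following the count of arc diagrams by Do, Koyama and Mathews \cite{DKM}. This paper reproves the structure theorems of \cite{DHM}, numbered 2, 4 and 5 there. Call $(g,n)$ \emph{stable} if $2g-2+n>0$, and adopt the convention $\binom{-1}{0}=1$.

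\begin{theorem}\label{thm:P}
Let $(g,n)$ be stable and $a=3g-3+n$. There is a polynomial $F_{g,n}$ over $\Q$ such that, for all $\mu_1,\ldots,\mu_n\geq 0$,
\[
P_{g,n}(\mu_1,\ldots,\mu_n)=F_{g,n}(\mu_1,\ldots,\mu_n)\prod_{i=1}^n\frac{\binom{2\mu_i-1}{\mu_i}}{(2\mu_i-1)(2\mu_i-3)\cdots(2\mu_i-2a-1)}.
\]
\end{theorem}

An edge that cuts a disc off $S$ is called \emph{boundary parallel}, and a diagram with no such edge is called \emph{pruned}. Let $Q_{g,n}(\nu_1,\ldots,\nu_n)$ count the pruned diagrams with $\nu_i$ vertices on $\partial_i$. Both $P_{g,n}$ and $Q_{g,n}$ are symmetric functions.

\begin{theorem}\label{thm:Q}
For stable $(g,n)$, the function $Q_{g,n}$ is an odd quasi-polynomial in the following sense. Fix a partition $\{1,\ldots,n\}=X_e\sqcup X_o\sqcup X_\emptyset$, and let $\nu_i$ be positive and even for $i\in X_e$, odd for $i\in X_o$, and zero for $i\in X_\emptyset$. Then $Q_{g,n}$ is given by a polynomial in the nonzero $\nu_i$ that is odd in each of them and has degree at most $6g-6+3n-|X_\emptyset|$.
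\end{theorem}

\begin{theorem}\label{thm:psi}
When $X_\emptyset$ is empty, the polynomial of theorem \ref{thm:Q} has degree exactly $6g-6+3n$. For $d_1+\cdots+d_n=3g-3+n$, its coefficient of $\nu_1^{2d_1+1}\cdots\nu_n^{2d_n+1}$ does not depend on $(X_e,X_o)$ and equals
\[
\frac{1}{2^{g-1}\,d_1!\cdots d_n!}\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
\end{theorem}

Here $\psi_i$ is the first Chern class of the $i$-th cotangent line bundle on the moduli space of stable curves. The hypothesis on $X_\emptyset$ is implicit in the statement in \cite{DHM} and explicit in section 5 of that paper. It is necessary, by the degree bound in theorem \ref{thm:Q}.

The proof in \cite{DHM} passes through a recursion for $Q_{g,n}$, which requires a long analysis of the edges that become boundary parallel after a cut. It also uses a classification of pruned diagrams on a pair of pants, identities for sums restricted by parity, and a comparison with the results of \cite{DKM}. None of these is needed here. We only ever cut unpruned diagrams. The resulting equation shows that a suitably normalised generating series is a polynomial in $t_i$ and $t_i/(1-4t_i)$, and the three theorems follow by the binomial theorem. The only substantial result we quote is the Witten--Kontsevich theorem, which serves to recognise the coefficients in theorem \ref{thm:psi}.

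Several ingredients come from earlier work. The two bijections, propositions \ref{prop:prune} and \ref{prop:cut}, are due to \cite{DHM}, as is the device of giving weight $\frac12$ to an empty boundary circle; we prove them in full. The second is a recursion in the style of Tutte \cite{Tutte}. Our proof of the first adapts the pruning of dessins d'enfant by Do--Norbury \cite[section 3.2]{DN}; see also Bouttier--Guitter--Miermont \cite{BGM}. Solving such a recursion by taking principal parts, after adding a double pole to the annulus term, is a standard method for matrix models \cite{ACKM,Eynard} and underlies the topological recursion of Eynard--Orantin \cite{EO}. In that setting, Norbury--Scott \cite{NS} obtained quasi-polynomials whose leading coefficients are intersection numbers.

Our contribution is to carry out this method for polygon diagrams, where empty boundary circles create extra terms and the recursion says nothing about $\mu_1=0$. For arc diagrams the latter obstacle was pointed out in \cite{DKM}. We remove it using symmetry.

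\section{Preliminaries}

Throughout, $K=\{2,\ldots,n\}$, and a set used as a subscript denotes a tuple, so that $t_I=(t_i)_{i\in I}$. Any quantity of negative genus is zero.

\subsection{Combinatorial identities}

Let $\Cat_m$ be the $m$-th Catalan number. We use the following power series in $t$:
\[
y=\sqrt{1-4t},\qquad c=\sum_{m\geq 0}\Cat_m t^m=\frac{1-y}{2t},\qquad z=tc^2=\frac{1-y}{1+y},\qquad u=\frac{t}{y^2}.
\]
They satisfy
\begin{equation}\label{eq:relations}
t=\frac{z}{(1+z)^2},\qquad u=\frac{z}{(1-z)^2},\qquad t\frac{dz}{dt}=\frac zy,\qquad \frac1u=\frac1t-4.
\end{equation}
The same series in the variable $t_i$ are denoted $y_i,z_i,u_i$, and we usually omit the subscript $1$.

For $d\geq 0$, let
\[
p_d(\nu)=\binom{\nu+d}{2d+1}=\frac{\nu(\nu^2-1)\cdots(\nu^2-d^2)}{(2d+1)!},
\]
an odd polynomial of degree $2d+1$. Expanding in $z$ by the binomial theorem gives
\begin{equation}\label{eq:z}
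u^{d+1}=\sum_{\nu\geq 1}p_d(\nu)z^\nu,\qquad t^{d+1}=\sum_{\nu\geq1}(-1)^{\nu+d+1}p_d(\nu)z^\nu.
\end{equation}
Expanding $t^k(1-4t)^{-k-1/2}$ and $t^k(1-4t)^{-1/2}$ in $t$ gives, for all $k,\mu\geq0$,
\begin{equation}\label{eq:t}
[t^\mu]\frac{u^k}{y}=\binom{2\mu}{\mu}\prod_{j=0}^{k-1}\frac{\mu-j}{2(2j+1)},\qquad
[t^\mu]\frac{t^k}{y}=\binom{2\mu}{\mu}\prod_{j=0}^{k-1}\frac{\mu-j}{2(2\mu-2j-1)}.
\end{equation}

\subsection{Partial fractions}

The ring $\Lambda=\Q[t,t^{-1},u]$ consists of the rational functions of $t$ with poles only at $\frac14$, $\infty$ and $0$. By partial fractions, each $f\in\Lambda$ can be written uniquely as
\[
f=\Pi_uf+\Pi_tf+(\text{a polynomial in }t^{-1}),\qquad \Pi_uf\in u\,\Q[u],\quad \Pi_tf\in t\,\Q[t].
\]
Let $\deg_uf$ and $\deg_tf$ be the orders of the poles of $f$ at $t=\frac14$ and $t=\infty$, a zero counting negatively. They are additive on products, with
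\[
\deg_uu=\deg_tt=1,\qquad \deg_ut=\deg_tu=0.
\]
The polynomials $\Pi_uf$ and $\Pi_tf$ have degrees at most $\deg_uf$ and $\deg_tf$ respectively.

Write $f\equiv h$ if the Laurent series $f-h$ contains no positive power of $t$. Since $\Pi_uf$ and $\Pi_tf$ contain only positive powers of $t$,
\begin{equation}\label{eq:pf}
h\in\Q[[t]],\quad f\in\Lambda,\quad h\equiv f\qquad\Longrightarrow\qquad h-h(0)=\Pi_uf+\Pi_tf.
\end{equation}
In several variables we work in $\Q((t))[[t_2,\ldots,t_n]]$, and apply $\equiv$, $\Pi_u$ and $\Pi_t$ to each coefficient.

A \emph{basic monomial} is a product $M=m_1\cdots m_n$ in which each $m_i$ is $1$, $t_i^{d_i+1}$ or $u_i^{d_i+1}$ with $d_i\geq0$. Its \emph{weight} $\wt M$ is the sum of the $d_i$ over the factors $m_i\neq1$, and it is \emph{full} if no $m_i$ equals $1$. Basic monomials are linearly independent, and only finitely many have a given weight.

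\subsection{Intersection numbers}

Set
\[
[d_1,\ldots,d_n]_g=\prod_{i=1}^n(2d_i+1)!!\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
This is taken to be zero unless $(g,n)$ is stable, all $d_i\geq0$, and $\sum d_i=3g-3+n$. The Witten--Kontsevich theorem \cite{Witten,Kontsevich}, in the form given by Dijkgraaf--Verlinde--Verlinde \cite{DVV}, states that $[0,0,0]_0=1$, that $[1]_1=\frac18$, and that for $2g-2+n\geq2$ and $d_1,\ldots,d_n\geq 0$,
\begin{equation}\label{eq:dvv}
\begin{split}
[d_1,d_K]_g={}&\sum_{k\in K}(2d_k+1)\,[d_1+d_k-1,d_{K\setminus k}]_g\\
&+\frac12\sum_{i+j=d_1-2}\Bigg([i,j,d_K]_{g-1}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}[i,d_I]_{g_1}[j,d_J]_{g_2}\Bigg).
\end{split}
\end{equation}
By induction all the brackets are non-negative and $[3g-3+n,0,\ldots,0]_g>0$ for stable $(g,n)$.

\section{Basic results on polygon diagrams}

We thicken each vertex to an interval of $\partial S$, and colour the polygons black and the rest of $S$ white. A diagram then consists of disjoint properly embedded arcs, its edges, each with one black side and one white side, such that every black region is a disc bounded in part by edges. The vertices are the black intervals of $\partial S$. Instead of fixing $\partial S$ pointwise, we distinguish a \emph{root} vertex on each circle that has a vertex, and allow homeomorphisms that preserve the labels and the roots. On the disc a diagram is now a non-crossing matching of $2\mu$ points, so $P_{0,1}(\mu)=\Cat_\mu$.

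Let $P'_{g,n}$ and $Q'_{g,n}$ be obtained from $P_{g,n}$ and $Q_{g,n}$ by dividing by $2$ once for each argument that is zero. Define the symmetric power series
\[
W_{g,n}(t_1,\ldots,t_n)=\sum_{\mu_1,\ldots,\mu_n\geq0}P'_{g,n}(\mu_1,\ldots,\mu_n)\,t_1^{\mu_1}\cdots t_n^{\mu_n},\qquad H_{g,n}=y_1\cdots y_n\,W_{g,n}.
\]

\subsection{Decomposition of polygon diagrams}

\begin{proposition}\label{prop:prune}
For $(g,n)\neq(0,1)$,
\[
H_{g,n}=\sum_{\nu_1,\ldots,\nu_n\geq0}Q'_{g,n}(\nu_1,\ldots,\nu_n)\,z_1^{\nu_1}\cdots z_n^{\nu_n}.
\]
\end{proposition}

\begin{proof}
Since $S$ is not a disc, each boundary parallel edge cuts off exactly one disc, and any two of these discs are nested or disjoint. Every edge inside such a disc is also boundary parallel. Erase all boundary parallel edges, and give each maximal disc the colour of the region just outside it. A black region either disappears or has discs attached along some of its edges, so the result is a pruned diagram. Call it the \emph{core}.

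The edges of a core divide $\partial S$ into intervals and whole circles. The diagrams with this core are obtained by inserting disjoint boundary parallel arcs along these pieces. Every such insertion is allowed: the colours are forced, and each new black region is a disc because it arises by cutting a disc along arcs. The inserted arcs can be drawn in a collar of $\partial S$, and up to equivalence only their nesting pattern matters. Each of them adds one vertex. We count the insertions along one boundary circle, with $t$ marking vertices.

Suppose that the core has $\nu>0$ vertices on this circle. Split the circle into $\nu$ blocks, each consisting of a vertex of the core and the white interval after it. A block receives two non-crossing matchings, so it has generating series $tc^2=z$. Root the core at the block that contains the root of the diagram. This block has a distinguished vertex, so its series is $t\,dz/dt=z/y$. The total is $z^\nu/y$.

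Suppose that the core has no vertex on the circle, which is therefore white. The empty insertion has weight $\frac12$. Any other insertion is a sequence of maximal discs, each with series $tc=(1-y)/2$, beginning with the one that contains the root. The total is
\[
\frac12+\frac{t\,d(tc)/dt}{1-tc}=\frac12+\frac{tc}{y}=\frac1{2y},
\]
and this factor $\frac12$ is the one in the definition of $Q'_{g,n}$. Multiplying over the circles and summing over cores gives the result.
\end{proof}

\subsection{Annulus enumeration}

For $k\in K$, define
\[
\kappa_k=\frac12\sum_{l\geq1}l\Big(\frac{t_k}{t}\Big)^l=\frac{t\,t_k}{2(t-t_k)^2},\qquad B(t,t_k)=H_{0,2}(t,t_k)+y\,y_k\,\kappa_k.
\]

\begin{lemma}\label{lem:annulus}
We have $H_{0,2}(0,t_k)=\frac14$ and $H_{0,2}(t,t)=\frac14+tu$. Moreover,
\begin{equation}\label{eq:B}
B(t,t_k)=\frac14+\sum_{b\geq0}\Big(\frac b2-(2b+1)t_k\Big)\frac{t_k^b}{t^b}
=\frac14+\sum_{b\geq0}\Big(\frac b2+(2b+1)u_k\Big)\frac{u_k^b}{u^b}.
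\end{equation}
\end{lemma}

\begin{proof}
In a nonempty pruned diagram on the annulus every edge joins the two circles, so the diagram consists of $\nu>0$ parallel bigons. There are $\nu$ relative positions for the two roots. Proposition \ref{prop:prune} gives
\[
H_{0,2}(t,t_k)=\frac14+\frac{zz_k}{(1-zz_k)^2}=\frac14+\frac{4t\,t_k}{(y+y_k)^2},
\]
and the first two claims follow. Since $y^2-y_k^2=4(t_k-t)$,
\[
B(t,t_k)-\frac14=\frac{t\,t_k\big((y-y_k)^2+2yy_k\big)}{4(t-t_k)^2}=\frac{t\,t_k(1-2t-2t_k)}{2(t-t_k)^2}=\frac{(t^{-1}-2)(t_k^{-1}-2)-4}{2(t^{-1}-t_k^{-1})^2}.
\]
Expanding in $t_k/t$ gives the first series in \eqref{eq:B}. By \eqref{eq:relations}, replacing $(t,t_k)$ with $(-u,-u_k)$ changes the signs of both $t^{-1}-2$ and $t_k^{-1}-2$. It therefore leaves the last expression unchanged, which gives the second series.
\end{proof}

\section{Recursions}

\subsection{Polygon counts}

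\begin{proposition}\label{prop:cut}
For $m\geq0$,
\begin{equation}\label{eq:cut}
P_{g,n}(m+1,\mu_K)=P_{g,n}(m,\mu_K)+\sum_{k\in K}\mu_kP_{g,n-1}(m+\mu_k,\mu_{K\setminus k})+\sum_{\substack{i+j=m\\ i\geq 0,\ j>0}}R(i,j),
\end{equation}
where
\[
R(i,j)=P_{g-1,n+1}(i,j,\mu_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}P_{g_1,|I|+1}(i,\mu_I)\,P_{g_2,|J|+1}(j,\mu_J).
\]
\end{proposition}

\begin{proof}
Let $v$ be the root of $\partial_1$, let $\gamma$ be the edge that starts where $v$ ends, and let $w$ be the vertex at the other end of $\gamma$. If $w=v$, then $\gamma$ bounds a polygon with one vertex. Deleting it, and moving the root to the next vertex if there is one, accounts for the first term.

Otherwise cut $S$ along $\gamma$. The new boundary contains a black copy and a white copy of $\gamma$. The black copy joins $v$ and $w$ into one vertex, which we take as the root of its circle. The black regions are still discs, so we have a diagram on the cut surface. The cut is undone by gluing an interval inside the new vertex to an interval in the white part of the boundary, so it remains to keep track of where the white copy lies.

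\begin{description}
\item[(A) $w$ lies on $\partial_k$ with $k\in K$.] The circles $\partial_1$ and $\partial_k$ merge into one with $m+\mu_k$ vertices. Going round from the root, the white copy comes just after the $\mu_k-1$ other vertices of $\partial_k$. Only the root of $\partial_k$ has been forgotten, and it has $\mu_k$ possible positions. This gives the second term.
\item[(B) $w$ lies on $\partial_1$.] The circle $\partial_1$ splits in two. One part contains the black copy and has $j>0$ vertices. The other contains the white copy and has $i=m-j$ vertices; if $i>0$, root it at the first vertex after the white copy. Nothing has been forgotten. The cut surface is either $S_{g-1,n+1}$ or has two components, one containing each copy of $\gamma$. This gives $R(i,j)$. \qedhere
\end{description}
\end{proof}

\subsection{Generating series}

Let $\sum^\circ$ denote the sum over $g_1+g_2=g$ and $I\sqcup J=K$ in which neither $(g_1,|I|+1)$ nor $(g_2,|J|+1)$ is $(0,1)$. Put $\widetilde H_{0,2}=B$, and $\widetilde H_{h,r}=H_{h,r}$ for stable $(h,r)$. For stable $(g,n)$, define
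\begin{align*}
\Phi&=H_{g-1,n+1}(t,t,t_K)+{\sum}^{\circ}\widetilde H_{g_1,|I|+1}(t,t_I)\,\widetilde H_{g_2,|J|+1}(t,t_J),\\
\Phi_0&=H_{g-1,n+1}(0,0,t_K)+{\sum}^{\circ}H_{g_1,|I|+1}(0,t_I)\,H_{g_2,|J|+1}(0,t_J).
\end{align*}

\begin{proposition}\label{prop:loop}
For stable $(g,n)$, we have $H_{g,n}\equiv u\Phi-t\Phi_0$.
\end{proposition}

\begin{proof}
Divide \eqref{eq:cut} by $2$ once for each $k\in K$ with $\mu_k=0$. Suppose first that $m>0$. Since $R(i,j)=R(j,i)$, the last sum may be taken over all $i,j\geq 0$ with $i+j=m$, provided that the two end terms are halved. This replaces $P$ with $P'$ throughout. As $P'_{0,1}(i)=\Cat_i-\frac12\delta_{i,0}$, the summands with a disc factor combine with the first term on the right of \eqref{eq:cut} to give
\[
2\sum_{i+j=m}\Cat_i\,P'_{g,n}(j,\mu_K).
\]
If $m=0$, the last sum in \eqref{eq:cut} is empty and the first term alone equals this expression.

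Now multiply by $t^{m+1}\prod_{k\in K}t_k^{\mu_k}$ and sum. With
\[
U=W_{g-1,n+1}(t,t,t_K)+{\sum}^\circ W_{g_1,|I|+1}(t,t_I)\,W_{g_2,|J|+1}(t,t_J),
\]
we obtain
\[
W_{g,n}\equiv2tc\,W_{g,n}+t\,(U-U|_{t=0})+\sum_{k\in K}\sum_{l\geq1}l\,t_k^l\,t^{1-l}\,W_{g,n-1}(t,t_{K\setminus k}).
\]
Use $1-2tc=y$ and multiply by $y_2\cdots y_n$, which preserves $\equiv$. Since $t/y^2=u$, the result is
\begin{align*}
H_{g,n}\equiv u\Big(&H_{g-1,n+1}(t,t,t_K)+{\sum}^\circ H_{g_1,|I|+1}(t,t_I)\,H_{g_2,|J|+1}(t,t_J)\\
&+2\sum_{k\in K}y\,y_k\,\kappa_k\,H_{g,n-1}(t,t_{K\setminus k})\Big)-t\Phi_0.
\end{align*}
The last sum turns each factor $H_{0,2}$ in $\sum^\circ$ into $B$, so the bracket equals $\Phi$ unless some product has two such factors. That happens only for $(g,n)=(0,3)$. In that case $u\Phi$ contains the additional term $2t\,y_2y_3\,\kappa_2\kappa_3$, which has no positive power of $t$.
\end{proof}

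\section{Polynomiality}

All three theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $(g,n)$ be stable and $a=3g-3+n$.
\begin{enumerate}
\item[(i)] The series $H_{g,n}$ is a $\Q$-linear combination of basic monomials of weight at most $a$.
\item[(ii)] The terms of this combination that are full and have weight $a$ add up to
\[
T_{g,n}=2^{2g-2+n}\sum_{d_1+\cdots+d_n=a}[d_1,\ldots,d_n]_g\,u_1^{d_1+1}\cdots u_n^{d_n+1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $2g-2+n$. Every series appearing in $\Phi$ or $\Phi_0$ is covered by the inductive hypothesis or by lemma \ref{lem:annulus}, so no separate base case is needed. In particular the coefficients of $\Phi$ lie in $\Lambda$, and proposition \ref{prop:loop} and \eqref{eq:pf} give
\begin{equation}\label{eq:main}
H_{g,n}-H_{g,n}|_{t=0}=\Pi_u(u\Phi)+\Pi_t(u\Phi)-t\Phi_0.
\end{equation}

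(i) Let $\deg$ be either $\deg_u$ or $\deg_t$, and use the expansion \eqref{eq:B} of $B$ in the corresponding variable. Then $\Phi$ is a sum of terms $f(t)M$, where $f\in\Lambda$ and $M$ is a basic monomial in the other variables. Define the \emph{size} of such a term to be $\deg f+\wt M$.

A basic monomial of weight $w$ has size at most $w+1$, and the terms of $B$ have size at most $0$. So the terms of every $\widetilde H_{h,r}$ have size at most $3h-2+r$. For the two factors of a product in $\Phi$, these bounds add up to $a$. Likewise, the terms of $H_{g-1,n+1}(t,t,t_K)$ have size at most $(a-2)+2=a$; when $(g,n)=(1,1)$ this holds because $H_{0,2}(t,t)=\frac14+tu$. Hence every term of $\Phi$ has size at most $a$. We can now bound the weights in the three parts of \eqref{eq:main}.
\begin{itemize}
\item Since $\deg_u(uf)=\deg_uf+1$, the monomials in $\Pi_u(uf)M$ have weight at most $\deg_uf+\wt M\leq a$.
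\item Since $\deg_t(uf)=\deg_tf$, the monomials in $\Pi_t(uf)M$ have weight at most $\deg_tf-1+\wt M\leq a-1$.
\item In $\Phi_0$, a summand involving only stable types has weight at most $a-2$, and each annulus factor $H_{0,2}(0,\cdot)=\frac14$ raises this bound by one. So $t\Phi_0$ has weight at most $a-1$, except that $t\Phi_0=t/8$ for $(g,n)=(0,3)$.
\end{itemize}
In the first two cases only the finitely many terms with $\wt M\leq a$ survive the projection.

Thus $H_{g,n}-H_{g,n}|_{t_1=0}$ is a combination of basic monomials of weight at most $a$. By symmetry, so is $H_{g,n}-H_{g,n}|_{t_i=0}$ for every $i$. Setting a variable to zero either kills a basic monomial or leaves it unchanged, so (i) follows from the telescoping sum
\[
H_{g,n}=H_{g,n}(0,\ldots,0)+\sum_{i=1}^n\big(H_{g,n}-H_{g,n}|_{t_i=0}\big)\Big|_{t_1=\cdots=t_{i-1}=0}.
\]

(ii) The series $H_{g,n}|_{t=0}$ contains no full monomial. By the bounds above, the full monomials of weight $a$ all come from $\Pi_u(u\Phi)$, and from terms $f(t)M$ of size exactly $a$ with $M$ full in $t_2,\ldots,t_n$. For $(g,n)=(1,1)$ we have $u\Phi=\frac14u+tu^2$. As $t=\frac14$ at the pole of $u$, the part of weight $1$ is $\frac14u^2=T_{1,1}$.

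In all other cases, each factor of such a term must attain its bound on size. In a series of stable type this requires maximal weight, and a positive power of $u$ in every argument that has been set equal to $t$. The monomial is then full, so by induction it is a term of the corresponding $T$. In $B$, the terms that qualify add up to
\[
T_{0,2}(u,u_k)=\sum_{b\geq0}(2b+1)\,u_k^{b+1}u^{-b}.
\]
The sum we want is therefore the part with positive powers of $u$ in
\[
u\,T_{g-1,n+1}(u,u,u_K)+u\,{\sum}^\circ T_{g_1,|I|+1}(u,u_I)\,T_{g_2,|J|+1}(u,u_J).
\]
For $(g,n)=(0,3)$ this part is $2uu_2u_3=T_{0,3}$. For $2g-2+n\geq2$, take the coefficient of $\prod u_i^{d_i+1}$. The two products containing $T_{0,2}(u,u_k)$ contribute
\[
2\,(2d_k+1)\cdot2^{2g-3+n}\,[d_1+d_k-1,d_{K\setminus k}]_g,
\]
and the terms without $T_{0,2}$ contribute $2^{2g-3+n}$ times the sum over $i+j=d_1-2$ in \eqref{eq:dvv}. By \eqref{eq:dvv}, the total is $2^{2g-2+n}[d_1,d_K]_g$.
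\end{proof}

\begin{proof}[Proof of theorem \ref{thm:P}]
We have $W_{g,n}=H_{g,n}/(y_1\cdots y_n)$, and every exponent in a basic monomial of $H_{g,n}$ is at most $a+1$. By \eqref{eq:t}, it follows that $P'_{g,n}$ is a polynomial over $\Q$ multiplied by
\[
\prod_{i=1}^n\frac{\binom{2\mu_i}{\mu_i}}{(2\mu_i-1)(2\mu_i-3)\cdots(2\mu_i-2a-1)}.
\]
To pass from $P'_{g,n}$ to $P_{g,n}$, use $2^{\delta_{\mu,0}}\binom{2\mu}{\mu}=2\binom{2\mu-1}{\mu}$, which holds for all $\mu\geq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Q}]
By proposition \ref{prop:prune}, $Q_{g,n}(\nu_1,\ldots,\nu_n)$ is $2^{|X_\emptyset|}$ times the coefficient of $\prod z_i^{\nu_i}$ in $H_{g,n}$. By \eqref{eq:z}, a basic monomial contributes to this coefficient only if its factors equal to $1$ are exactly those indexed by $X_\emptyset$. It then contributes $\pm\prod_{i\notin X_\emptyset}p_{d_i}(\nu_i)$, with a sign determined by the parities. This polynomial is odd in each variable, and its degree is at most $2a+n-|X_\emptyset|=6g-6+3n-|X_\emptyset|$.
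\end{proof}

\begin{proof}[Proof of theorem \ref{thm:psi}]
When $X_\emptyset$ is empty, the degree $2a+n$ in the previous proof is reached only by the terms of $T_{g,n}$. These involve only the $u_i$, so no signs occur. The coefficient of $\prod\nu_i^{2d_i+1}$ is therefore
\[
\frac{2^{2g-2+n}\,[d_1,\ldots,d_n]_g}{\prod_i(2d_i+1)!}=\frac{2^{2g-2+n-a}}{d_1!\cdots d_n!}\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
and $2g-2+n-a=1-g$. This coefficient is positive for $(d_1,\ldots,d_n)=(a,0,\ldots,0)$, so the degree is exactly $6g-6+3n$.
\end{proof}

Equation \eqref{eq:main} also computes the series. Its first two cases give
\[
H_{0,3}=\frac18+2u_1u_2u_3+\frac12\sum_{i<j}u_iu_j+\frac18\sum_i(u_i-t_i),\qquad H_{1,1}=\frac12+\frac{u^2}4+\frac{3(u-t)}{16},
\]
from which \eqref{eq:z} and \eqref{eq:t} recover the formulae of \cite{DHM} for pants and punctured tori.

Finally, the proof of proposition \ref{prop:main} shows that for $(g,n)\neq(0,3)$, a monomial of $H_{g,n}$ containing a power of $t_1$ has weight at most $a-1$. By symmetry each $t_i$ then has exponent at most $a$, and the factors $2\mu_i-2a-1$ can be omitted from theorem \ref{thm:P}. This extends the cancellation observed in \cite{DHM} for $(g,n)=(1,1)$.

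\end{document}
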